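\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bmin}{B^{\min}}
\newcommand{\Bmax}{B^{\max}}

\title[Toric ranks with prescribed cluster data]{Thresholds and toric ranks of hyperelliptic curves with prescribed cluster data in the wild case}
\author{Claude}
\date{Autonomous unpublished manuscript}

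\begin{document}

\begin{abstract}
Let $Y : y^2 = f(x)$ be a hyperelliptic curve over a discretely valued field of mixed characteristic $(0,2)$. Fiore and Yelton showed that the toric rank of $Y$ is found by comparing the relative depth of each even cluster of roots of $f$ with a threshold, which depends on $f$ and for which they gave bounds. We fix arbitrary cluster data and find the exact range of each threshold: it is an interval whose endpoints are given by a short recursion on the clusters. We deduce a necessary and sufficient condition for the cluster data to determine the toric rank, and we describe all toric ranks and $2$-ranks compatible with given cluster data. Every finite non-empty set of non-negative integers occurs as such a set of toric ranks, and deciding whether a given toric rank occurs is NP-complete.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

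This paper asks how much the distances between the branch points of a hyperelliptic curve reveal about its semistable reduction in residue characteristic $2$. Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is algebraically closed of characteristic $2$. We normalize the valuation by $v(2) = 1$. By a \emph{curve} we mean a hyperelliptic curve of genus $g \geq 1$ over some finite extension of $K$, given by an equation
\[
Y : y^2 = f(x), \qquad \deg f = 2g+1.
\]
Its \emph{toric rank} is the first Betti number of the dual graph of its potential semistable reduction, and its \emph{$2$-rank} is the $2$-rank of the Jacobian of that reduction.

Let $\RR$ be the set of roots of $f$. A \emph{cluster} is a non-empty subset $\fs \subseteq \RR$ cut out by a disc; it is called even or odd according to its cardinality. Its \emph{depth} is $d(\fs) = \min_{a,a' \in \fs} v(a-a')$. If $\fs \neq \RR$, the smallest cluster $\fs'$ properly containing $\fs$ is its \emph{parent}, $\fs$ is a \emph{child} of $\fs'$, and $\delta(\fs) = d(\fs) - d(\fs')$ is the \emph{relative depth} of $\fs$. The clusters with their depths form the \emph{cluster data} of $Y$.

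\subsection{Our main problem}

In odd residue characteristic the cluster data determine the toric rank \cite{DDMM}. In residue characteristic $2$ they do not. Fiore and Yelton \cite[Theorem 1.2]{FY} attach to each even cluster $\fs$ a threshold $B_{f,\fs} \in \qq_{\geq 0}$, and call $\fs$ \emph{viable} if $\delta(\fs) > B_{f,\fs}$. They prove that the toric rank is the number of viable clusters having a non-viable child. They also prove that $B_{f,\fs} \leq 4$, and that
\begin{equation} \label{eq FY bound}
B_{f,\fs} \geq \frac{2}{|\fs|-1} + \frac{2}{2g+1-|\fs|}
\end{equation}
under the hypothesis that $\fs$ and $\fs'$ each have an odd child.

These bounds use only the size of $\fs$, and they say nothing about how the thresholds of different clusters constrain one another. We therefore fix cluster data $\Sigma$, let $Y$ range over all curves with cluster data $\Sigma$, and ask which thresholds and which toric ranks occur. We answer both questions for every $\Sigma$.

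\subsection{A summary of our main results}

We encode $\Sigma$ as a metric tree $T$. It has a vertex $\xi_\fs$ for each non-singleton cluster and an edge $e_\fs$ for each cluster. In general $e_\fs$ has length $\delta(\fs)$ and joins $\xi_\fs$ to $\xi_{\fs'}$. If $\fs$ is a singleton or $\fs = \RR$, then $e_\fs$ is an infinite \emph{leg}, attached to $\xi_{\fs'}$ or to $\xi_\RR$ respectively. The $2g+2$ legs correspond to the branch points. An edge $e_\fs$ is \emph{even} or \emph{odd} as $\fs$ is. Even edges are bounded, and every vertex lies on an even number of odd edges. We write $O \subseteq T$ for the union of the closed odd edges.

\begin{dfn} \label{dfn list}
Let $e$ be an even edge and $\xi$ one of its endpoints. We define a non-decreasing list $L(\xi,e)$ of rational numbers recursively.
\begin{enumerate}[(i)]
\item If $\xi$ lies on $2m > 0$ odd edges, then $L(\xi,e)$ consists of $m$ zeros.
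\item Otherwise, let $e_1, \dots, e_r$ be the other edges at $\xi$, with lengths $\ell_i$ and opposite endpoints $\xi_i$. Form $L_i'$ from $L(\xi_i,e_i)$ by adding $(2j-1)\ell_i$ to the $j$th entry, for every $j$. Merge $L_1', \dots, L_r'$, keeping repetitions, and delete all entries greater than $\min_i \max L_i'$. The result is $L(\xi,e)$.
\end{enumerate}
For an even cluster $\fs$, write
\[
L(\xi_\fs, e_\fs) = (m^+_1, \dots, m^+_{W_+}), \qquad L(\xi_{\fs'}, e_\fs) = (m^-_1, \dots, m^-_{W_-}),
\]
and, with $(u)_+ = \max\{u,0\}$, set
\[
\Bmin_\fs = \frac{(2 - m^+_{W_+})_+}{2W_+ - 1} + \frac{(2 - m^-_{W_-})_+}{2W_- - 1}, \qquad \Bmax_\fs = (2 - m_1^+)_+ + (2 - m_1^-)_+ .
\]
\end{dfn}

The interaction between different clusters is described by the following functions. We write $\partial_\nu \tau$ for the outgoing slope of a function $\tau$ in a direction $\nu$ at a point of $T$.

\begin{dfn} \label{dfn profile}
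A \emph{profile} is a continuous piecewise linear function $\tau : T \to [0,\infty)$, with finitely many break points, all rational, such that
\begin{enumerate}[(P1)]
\item $\tau$ vanishes on $O$;
\item the slopes of $\tau$ on even edges are odd integers; and
\item at every point of $T$ we have $\sum_\nu (1 - \partial_\nu \tau) \geq 2$, the sum being over the directions of $T$ at that point.
\end{enumerate}
We write $c_{\leq}(\tau)$ and $c_<(\tau)$ for the numbers of connected components of $\{\tau \leq 2\}$ and $\{\tau < 2\}$.
\end{dfn}

Finally, a \emph{family} is a class of connected components of $O$ under the equivalence relation generated by ``being at distance at most $4$''. Let $\TT(\Sigma)$ be the set of toric ranks of the curves with cluster data $\Sigma$.

\begin{thm} \label{thm main}
Let $\Sigma$ be arbitrary cluster data of genus $g \geq 1$.
\begin{enumerate}[(a)]
\item For every even cluster $\fs$, the values of $B_{f,\fs}$ on the curves with cluster data $\Sigma$ are exactly the rational numbers in $[\Bmin_\fs, \Bmax_\fs]$.
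\item The pairs (toric rank, $2$-rank) of the curves with cluster data $\Sigma$ are exactly the pairs $\big(c_\leq(\tau) - 1,\ c_<(\tau) - c_\leq(\tau)\big)$, where $\tau$ runs over the profiles on $T$.
\item The least element of $\TT(\Sigma)$ is the number of families minus $1$. The cluster data determine the toric rank if and only if every even cluster $\fs$ satisfies
\[
\delta(\fs) \leq \Bmin_\fs \qquad \text{or} \qquad \delta(\fs) > 4 - m_1^+ - m_1^- .
\]
\item If the relative depths of the even clusters lie in $\frac1N \zz$ and have sum $\Lambda$, then the greatest element of $\TT(\Sigma)$ can be computed in time polynomial in $g$, $N$ and $\Lambda$.
\end{enumerate}
\end{thm}

Part (a) replaces both bounds of \cite{FY} by the exact range, with no hypothesis on $\fs$. For instance, it shows that equality in (\ref{eq FY bound}) is possible only when $\fs$ and $\RR$ are the only non-singleton clusters (Corollary \ref{cor odd ends}).

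In view of (a) and (c), one might expect $\TT(\Sigma)$ to be an interval of integers whose upper end is also given by a simple recursion. Our second result shows that it need not be an interval, and that no polynomial-time recursion exists unless $\mathrm{P} = \mathrm{NP}$.

\begin{thm} \label{thm complexity}
\begin{enumerate}[(a)]
\item Every finite non-empty set of non-negative integers equals $\TT(\Sigma)$ for some $\Sigma$.
\item Given $\Sigma$, with depths written as fractions in binary, and an integer $r$, it is NP-complete to decide whether $r \in \TT(\Sigma)$. It is also NP-complete to decide whether $\max \TT(\Sigma) \geq r$.
\end{enumerate}
\end{thm}

\subsection{Comparison to other works}

The thresholds, and the formulas expressing the toric rank and the $2$-rank through them, are due to Fiore and Yelton \cite{FY}. Gehrunger and Pink \cite{GP} independently studied the same approximations by squares and gave an algorithm for the stable marked reduction of a given curve. They also classified the reduction types for $g \leq 2$; see \cite{G2} for more on genus $2$. Gehrunger \cite{G1} studies the quality of these approximations on the components of the reduction under the name \emph{square defect}, which we borrow. Yelton \cite{Y} gives a criterion in terms of cluster data for the toric rank to equal the genus, valid for all cyclic covers of the line of prime degree; for hyperelliptic curves its sufficiency is also in \cite{G1}. That is one situation in which the cluster data determine the toric rank, and Theorem \ref{thm main}(c) identifies all such situations for hyperelliptic curves.

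Condition (P3) is a form of the local Riemann--Hurwitz formula of Cohen, Temkin and Trushin \cite{CTT}. The method of realizing prescribed local data by gluing covers along annuli is due, for wild covers of degree $p$, to Henrio \cite{H} and to Brezner and Temkin \cite{BT}; see \cite{ABBR} for the tame case. Theorem \ref{thm profiles} below, which gives Theorem \ref{thm main}(b), is an application of their method, and we prove it in the form we need. In degree $2$ the differential forms required by that method always exist, so the problem becomes purely combinatorial. Our main contribution is the solution of this combinatorial problem.

\subsection{Outline of the paper}

In \S\ref{sec squares} we set up the local theory and state the results of \cite{FY} that we use. In \S\ref{sec profiles} we show that profiles describe exactly the square defects of curves. We find the range of the thresholds in \S\ref{sec thresholds} and the range of the toric rank in \S\ref{sec ranks}. We end with examples in \S\ref{sec examples}.

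\subsection{Notations and conventions}

Let $C$ be the completion of an algebraic closure $K^{\mathrm{alg}}$ of $K$. A curve \emph{has cluster data $\Sigma$} if its roots are labeled so that their clusters and depths are those of $\Sigma$. We then identify $T$ with the convex hull of $\RR \cup \{\infty\}$ in the Berkovich line over $C$, with its ends removed. Conversely, any finite metric tree with rational edge lengths and $2g+2$ legs, and no other ends, comes from cluster data once a leg is chosen for $\infty$. Here points of valence $2$ are not counted as vertices.

A point of $T$ is \emph{rational} if its distance to the vertices is rational. Such a point $\xi$ is of type $2$. We write $v_\xi$ for its valuation, $\HH(\xi)$ for its completed residue field, and a bar for reduction. The residue field of $\HH(\xi)$ is the function field of a projective line over $k$, whose closed points are the directions at $\xi$. For $u \geq 0$ we put $\langle u \rangle = u$ if $u \leq 2$, and $\langle u \rangle = \infty$ if $u > 2$.

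\section{Approximation by squares} \label{sec squares}

\subsection{The square defect}

For a point $\xi$ of type $2$ and $F \in \HH(\xi)^\times$, define
\[
\theta_\xi(F) = \sup_{h \in \HH(\xi)^\times} v_\xi(F/h^2 - 1) \in [0,\infty].
\]
This depends only on the class of $F$ modulo squares.

\begin{lemma} \label{lemma defect}
\begin{enumerate}[(a)]
\item If $v_\xi(F) = 0$ and $\bar F$ is not a square, then $\theta_\xi(F) = 0$.
\item If $F = 1 + c\phi$ with $c \in C$, $0 < v(c) < 2$, $v_\xi(\phi) = 0$ and $\bar\phi$ not a square, then $\theta_\xi(F) = v(c)$.
\item If $F = 1 + 4\phi$ with $v_\xi(\phi) \geq 0$, then $F$ is a square if $\bar\phi$ has the form $\bar\psi^2 + \bar\psi$, and $\theta_\xi(F) = 2$ otherwise.
\end{enumerate}
In particular, $\theta_\xi(F) > 2$ if and only if $F$ is a square, in which case $\theta_\xi(F) = \infty$.
\end{lemma}

\begin{proof}
Part (a) is clear. In (b), suppose that $v_\xi(F/h^2 - 1) > v(c)$ and write $h = 1+u$. Then $v_\xi(c\phi - 2u - u^2) > v(c)$, so $v_\xi(2u+u^2) = v(c) < 2$. This forces $v_\xi(u) < 1$, so $\bar\phi$ is the square of the reduction of $u/\sqrt{c}$, a contradiction.

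For (c), we have $1 + 4\phi = (1+2\psi)^2$ if and only if $\psi^2 + \psi = \phi$. By Hensel's lemma this equation is solvable if and only if its reduction is. The case $\bar\phi = 0$ gives the last assertion, and (c) follows.
\end{proof}

\subsection{Standard forms on annuli}

We say that a rational function $F$ is \emph{reduced} at $\xi$ if it is of one of the following types.
\begin{enumerate}[(I)]
\item We have $v_\xi(F) = 0$ and $\bar F$ is not a square. We put $\omega = d\bar F/\bar F$ and $c = 1$.
\item We have $F = 1 + c\phi$ as in Lemma \ref{lemma defect}(b). We put $\omega = d\bar\phi$.
\item We have $F = 1 + 4\phi$ with $v_\xi(\phi) = 0$, where $\bar\phi$ has at least one pole and all of its poles have odd order. We put $c = 4$.
\end{enumerate}
In each case $\theta_\xi(F) = v(c)$ by Lemma \ref{lemma defect}.

\begin{lemma} \label{lemma annuli}
Let $F$ be reduced at $\xi$ and let $\nu$ be a direction at $\xi$. Every sufficiently thin open annulus adjacent to $\xi$ in the direction $\nu$ has a coordinate $t$, with $v(t)$ measuring the distance from $\xi$ along the skeleton, such that $F$ is the square of a unit times
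\begin{enumerate}[(a)]
\item $t$, if $F$ has type (I) and $\ord_\nu \bar F$ is odd;
\item $1 + ct^s$ with $s = \ord_\nu \omega + 1$, in the remaining cases of types (I) and (II);
\item $1 + ct^s$ with $s = \ord_\nu \bar\phi$, if $F$ has type (III) and $\bar\phi$ has a pole at $\nu$;
\item $1$, if $F$ has type (III) and $\bar\phi$ is regular at $\nu$.
\end{enumerate}
In (b) and (c) the integer $s$ is odd, and $c$ may be replaced by any constant of the same valuation. At a small rational distance $r$ from $\xi$ along the skeleton, the square defect of $F$ is $0$ in case (a), $v(c) + sr$ in cases (b) and (c), and $\infty$ in case (d).
\end{lemma}

\begin{proof}
Choose a coordinate $z$ for which $\xi$ is the Gauss point and $\nu$ is the point $\bar z = 0$. Let $\psi$ be a rational function with $v_\xi(\psi) = 0$ and $\ord_\nu \bar\psi = s$. On a thin annulus we have $\psi = \gamma z^s(1+\varepsilon)$, where $v(\gamma) = 0$ and $\varepsilon$ has positive valuation at every point. If $s$ is odd, the binomial series for $(1+\varepsilon)^{1/s}$ converges. Then $\psi = t^s$ for the coordinate $t = \gamma^{1/s} z (1+\varepsilon)^{1/s}$. This proves (a) and (c).

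For (b), recall that every element of $k(\bar z)$ has the form $\bar A^2 + \bar z \bar B^2$, and that its differential is $\bar B^2 d\bar z$. In type (I), decompose $\bar F$ in this way and lift $\bar A$ to a rational function $A$. As $\ord_\nu \bar F$ is even, we get $F/A^2 = 1 + \phi_1$, where $\bar\phi_1 = \bar z \bar B^2/\bar A^2$ has odd positive order $\ord_\nu \omega + 1$. In type (II), decompose $\bar\phi$ instead. Since $v(2/\sqrt c) > 0$, we get $F/(1 + \sqrt c A)^2 = 1 + c\phi_1$, where $\bar\phi_1 = \bar z \bar B^2$ has odd order $\ord_\nu \omega + 1$. In both cases we apply the first paragraph to $\phi_1$.

For (d), choose an integral constant $\gamma$ with $\bar\gamma^2 + \bar\gamma = \bar\phi(\nu)$. Then $F/(1+2\gamma)^2 = 1 + 4\phi_1$, where $\phi_1$ has positive valuation on a thin annulus. This is a square, because the series $\sqrt{1+4u}$ has integer coefficients.

Multiplying $t$ by a constant unit changes $c$ by an arbitrary unit. The last assertion follows from Lemma \ref{lemma defect}.
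\end{proof}

\subsection{Thresholds and ranks}

Let $\fs$ be an even cluster, and fix a root $\alpha \in \fs$. Let $\eta_b$ be the point corresponding to the disc $\{v(x-\alpha) \geq b\}$. Define
\begin{align*}
\beta_+ &= \min\Big\{b \geq 0 \ :\ \theta_{\eta_{d(\fs)-b}}\Big(\prod_{a \in \fs}(x-a)\Big) \geq 2\Big\}, \\
\beta_- &= \min\Big\{b \geq 0 \ :\ \theta_{\eta_{d(\fs')+b}}\Big(\prod_{a \in \RR \smallsetminus \fs}(x-a)\Big) \geq 2\Big\}.
\end{align*}
By Lemma \ref{lemma defect} and the characterization of good decompositions in \cite[\S3.3]{FY}, the function $\min\{2,\theta\}$ is the one denoted by $\mathfrak{t}$ in \cite{FY}. Thus $\beta_\pm$ is the number denoted there by $b_0(\mathfrak{t}_\pm^\fs)$, and by definition $B_{f,\fs} = \beta_+ + \beta_-$. For a non-viable cluster, $\beta_-$ may depend on $\alpha$; Theorem \ref{thm main}(a) holds for any fixed choice of the label $\alpha$.

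An even cluster is \emph{semi-viable} if $\delta(\fs) \geq B_{f,\fs}$. Odd clusters are neither viable nor semi-viable. We use the following results.

\begin{prop}[{Fiore--Yelton \cite[\S5.3, \S5.4, Theorems 6.1 and 7.1]{FY}}] \label{prop FY}
\leavevmode
\begin{enumerate}[(a)]
\item The numbers $\beta_\pm$ are rational and at most $2$. A rational point $\xi \in e_\fs$ satisfies $\theta_\xi(f) \geq 2$ if and only if $\dist(\xi,\xi_\fs) \geq \beta_+$ and $\dist(\xi,\xi_{\fs'}) \geq \beta_-$.
\item The numbers $\beta_\pm$ do not change if each $a \in \fs$ is replaced by $\alpha + \lambda(a-\alpha)$, where $v(\lambda) > -\delta(\fs)$.
\item The toric rank is the number of viable clusters having a non-viable child. The sum of the toric rank and the $2$-rank is the number of semi-viable clusters having a child which is not semi-viable.
\end{enumerate}
\end{prop}

The operation in (b) adds $v(\lambda)$ to the length of $e_\fs$ and leaves the rest of $T$ unchanged.

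\section{Profiles} \label{sec profiles}

\subsection{First properties}

At an interior point of an edge, (P3) says that $\tau$ is concave. At any point, (P3) provides a direction of slope $\leq 0$, and outside $O$ this slope is $\leq -1$ by (P2).

\begin{lemma} \label{lemma descent}
The function $\tau_0 = \dist(\cdot, O)$ is a profile. Every profile $\tau$ satisfies $\tau \geq \tau_0$, and every component of $\{\tau \leq 2\}$ meets $O$. Consequently, $\tau \leq \tau'$ implies $c_\leq(\tau) \leq c_\leq(\tau')$ for profiles $\tau, \tau'$.
\end{lemma}

\begin{proof}
At a point outside $O$, the slopes of $\tau_0$ are $\pm 1$ and at least one is $-1$. At a point of $O$, the sum in (P3) is the number of odd directions. Hence $\tau_0$ is a profile.

Starting from any point outside $O$, follow directions in which $\tau$ has slope $\leq -1$. The path cannot backtrack, so it reaches $O$. This proves the next two assertions. Thus $c_\leq(\tau)$ is the number of classes in the partition of $O$ induced by the components of $\{\tau \leq 2\}$, and increasing $\tau$ refines this partition.
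\end{proof}

We say that a curve with cluster data $\Sigma$ \emph{has profile $\tau$} if $\theta_\xi(f) = \langle \tau(\xi) \rangle$ at every rational point $\xi \in T$. The values of $\tau$ above $2$ are not determined by the curve.

\begin{thm} \label{thm profiles}
Every curve with cluster data $\Sigma$ has a profile. Conversely, every profile on $T$ is a profile of some curve with cluster data $\Sigma$.
\end{thm}

We prove the two directions in the next two subsections.

\subsection{The profile of a curve}

Let $\xi \in T$ be rational. Choose an affine function $z$ of $x$ for which $\xi$ is the Gauss point, and scale $f$ so that $v_\xi(f) = 0$. The zeros and poles of $\bar f$ lie in directions of $T$, and those of odd order are exactly the odd directions. If $\xi \in O$, then $f$ is therefore reduced of type (I), and $\omega$ is regular outside the directions of $T$.

Suppose that $\xi \notin O$, so that $\bar f$ is a square. By \cite[\S3.3]{FY} we can write $f = q^2 + \rho$, where $q$ and $\rho$ are polynomials in $z$ and $\rho \neq 0$ has only terms of odd degree. If $v_\xi(\rho) \leq 0$, then $\rho = f - q^2$ would reduce to a non-zero square after scaling, which is impossible. Hence $\bar q^2 = \bar f$ and $f/q^2 = 1 + c\phi$, with $v(c) = v_\xi(\rho) > 0$ and $v_\xi(\phi) = 0$. Here $\bar\phi$ is $\bar z$ times a square, and its poles lie in directions of $T$. There are three cases.
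\begin{itemize}
\item If $v(c) < 2$, then $f/q^2$ is reduced of type (II).
\item If $v(c) > 2$, then $\theta_\xi(f) = \infty$.
\item If $v(c) = 2$, take $c = 4$. Dividing by $(1+2\psi)^2$ changes $\bar\phi$ by $\bar\psi^2 + \bar\psi$, so we can make all pole orders odd without creating new poles. We obtain either a function of type (III), or a constant $\bar\phi$, in which case $\theta_\xi(f) = \infty$.
\end{itemize}

On the interior of an even edge $e_\fs$, we may take $z$ proportional to $x - \alpha$ with $\alpha \in \fs$ and use the same decomposition at all points. There $\bar q$ is a monomial, so $\bar\phi$ is a non-zero Laurent polynomial with odd exponents. It follows that $\theta_\xi(f) = \langle v_\xi(\rho) - v_\xi(f) \rangle$ on the open edge. The function $v_\xi(\rho) - v_\xi(f)$ is piecewise linear with finitely many pieces.

Near a point where $\theta_\xi(f)$ is finite, its behavior is given by Lemma \ref{lemma annuli}. Near a point where it is infinite, it remains infinite, since $v_\xi(f/h^2 - 1) > 2$ is an open condition for a fixed rational function $h$. We conclude that $\theta_\xi(f)$ is finite exactly at the rational points of a closed set $Z \supseteq O$, which is a finite union of intervals with rational endpoints. Moreover, it extends to a continuous piecewise linear function on $Z$, equal to $2$ on the boundary of $Z$.

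Let $\tau$ be this function on $Z$, and put $\tau = 2 + \dist(\cdot, Z)$ outside $Z$. Conditions (P1) and (P2) follow from Lemma \ref{lemma annuli}. It remains to check (P3) at the rational points. At a point of type (I) or (II), we have $\partial_\nu \tau = \ord_\nu \omega + 1$ for every direction $\nu$ of $T$. Since $\omega$ has degree $-2$ and no poles in other directions,
\[
\sum_\nu (1 - \partial_\nu \tau) = -\sum_\nu \ord_\nu \omega \geq 2 .
\]
At a point of type (III), or a point outside $Z$, all slopes are $\leq 1$ and at least one is $\leq -1$. So (P3) holds there too.

\subsection{Constructing a curve with a given profile}

Let $\tau$ be a profile. Subdivide $T$ at the break points of $\tau$ and at the finitely many points where $\tau = 2$. In this subsection, vertices and edges are those of the subdivision. Each open edge is either odd, or has $0 < \tau < 2$ throughout, or has $\tau > 2$ throughout.

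\emph{Covers attached to the edges.} To a bounded edge $e$ of length $\ell$, with a chosen endpoint $\xi$, we attach the annulus $A_e = \{0 < v(t) < \ell\}$ and the cover $y^2 = F_e$, where in the three cases respectively
\[
F_e = t, \qquad F_e = 1 + ct^{s}, \qquad F_e = 1 .
\]
Here $v(c) = \tau(\xi)$ and $s$ is the slope of $\tau$ leaving $\xi$ along $e$. In a coordinate $t' = \pi/t$ with $v(\pi) = \ell$, the cover has the same form with respect to the other endpoint. To a leg we attach the disc $A_e = \{v(t) > 0\}$ with $F_e = t$.

\emph{Covers attached to the vertices.} Let $\xi$ be a vertex, and let $s_e$ be the slope of $\tau$ leaving $\xi$ along $e$. We take a projective line with coordinate $z$. We will choose integral points $z_e$ with distinct reductions, indexed by the edges at $\xi$, and a rational function $F_\xi$ which is a unit outside the residue discs of the $z_e$. In the first three cases the $z_e$ are arbitrary.
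\begin{itemize}
\item If $\tau(\xi) > 2$, take $F_\xi = 1$.
\item If $\tau(\xi) = 2$, take $F_\xi = 1 + 4\sum_{s_e < 0} (z - z_e)^{s_e}$. The sum is non-empty by (P3), so $F_\xi$ has type (III).
\item If $0 < \tau(\xi) < 2$, take $F_\xi = 1 + cz\prod_e (z - z_e)^{s_e - 1}$ with $v(c) = \tau(\xi)$. By (P3), $F_\xi - 1$ vanishes at $\infty$. The function has type (II), with $\omega = \prod_e (\bar z - \bar z_e)^{s_e-1} d\bar z$.
\item Suppose that $\xi$ lies on $2m > 0$ odd edges. Choose $z_e$ for the even edges, and put $Q = \prod_{e \text{ even}} (\bar z - \bar z_e)^{(s_e-1)/2}$. This is a polynomial, of degree at most $m-1$ by (P3). Choose $\gamma \in k$ such that
\[
G = (\bar z^m + \gamma)^2 + \bar z Q^2
\]
vanishes at none of these $\bar z_e$. As $G' = Q^2$, the polynomial $G$ has $2m$ distinct roots. Lift them to points $z_e$ indexed by the odd edges, fix an odd edge $e_0$, and take $F_\xi = (z - z_{e_0})^{-2m} \prod_{e \text{ odd}} (z - z_e)$. This has type (I), with $\omega = Q^2 d\bar z/G$.
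\end{itemize}
Fix a small rational $\epsilon > 0$, less than half of every edge length. Let $X_\xi$ be the complement in this line of the closed discs $\{v(z - z_e) \geq \epsilon\}$. It carries the \'etale cover $y^2 = F_\xi$.

\emph{Gluing.} By Lemma \ref{lemma annuli}, for small $\epsilon$ the annulus $\{0 < v(z - z_e) < \epsilon\}$ in $X_\xi$ is isomorphic to the collar of width $\epsilon$ at the $\xi$-end of $A_e$, by an isomorphism which lifts to the covers. We glue along all these isomorphisms; there are no triple overlaps. This gives a double cover $Y \to X$ of smooth analytic curves, branched exactly at the centers of the $2g+2$ discs attached to the legs.

The curve $X$ is connected, compact, Hausdorff and without boundary, so it is the analytification of a projective curve \cite{FM}. It has a skeleton which is a tree with all vertices of genus $0$, so $X \cong \proj^1_C$ by the genus formula \cite{BPR}. The cover is algebraic by GAGA \cite{Ber}. By construction, the convex hull of its branch points is the metric tree $T$. Choose a coordinate $x$ with its pole at the branch point on $e_\RR$, and scale it so that $d(\RR)$ has the prescribed value. Then $Y$ is given by $y^2 = f(x)$ with $f \in C[x]$ monic and with cluster data $\Sigma$.

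At each rational point of $T$, the function $f$ agrees modulo squares with $F_\xi$ or $F_e$. Lemma \ref{lemma defect} therefore shows that the square defect of $f$ is $\langle \tau \rangle$. Finally, replace each root $a$ by a sufficiently close $\tilde a \in K^{\mathrm{alg}}$. This preserves the cluster data, and $(x - \tilde a)/(x-a)$ is a square at all rational points of the bounded part of $T$. So the square defect on $T$ is unchanged, and Theorem \ref{thm profiles} is proved. \qed

\subsection{The toric rank and the $2$-rank}

The next proposition and Theorem \ref{thm profiles} together prove Theorem \ref{thm main}(b).

\begin{prop} \label{prop ranks}
Let $Y$ have profile $\tau$. A cluster $\fs$ is viable if and only if $e_\fs$ meets $\{\tau > 2\}$. The toric rank of $Y$ is
\begin{equation} \label{eq count}
c_\leq(\tau) - 1 = \#\{\text{edges meeting } \{\tau > 2\}\} - \#\{\text{vertices in } \{\tau > 2\}\},
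\end{equation}
and its $2$-rank is $c_<(\tau) - c_\leq(\tau)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop FY}(a), $\fs$ is semi-viable if and only if $\{\tau \geq 2\}$ meets the closed edge $e_\fs$, and viable if and only if it does so in an interval of positive length. As $\tau$ has no zero slopes on even edges, the latter means that $\{\tau > 2\}$ meets $e_\fs$.

Let $U$ be either $\{\tau > 2\}$ or $\{\tau \geq 2\}$. Let $E_U$ be the number of edges meeting $U$ and $V_U$ the number of vertices in $U$. Each vertex lies on an edge along which $\tau$ leaves with slope $\leq 0$, and by concavity the maximum of $\tau$ on that edge is attained at the vertex. So a vertex lies in $U$ if and only if all of its edges meet $U$. Proposition \ref{prop FY}(c) now says that $E_U - V_U$ is the toric rank for the first choice of $U$, and the sum of the toric rank and the $2$-rank for the second.

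By concavity, $U$ meets each edge in an interval. Hence $T \smallsetminus U$ retracts onto the forest formed by the vertices outside $U$ and the bounded edges disjoint from $U$. This forest has $1 + E_U - V_U$ components.
\end{proof}

\section{The range of the threshold} \label{sec thresholds}

\subsection{Profiles on one side of an edge}

Let $e$ be an even edge with endpoint $\xi$. Let $T(\xi,e)$ be the component containing $\xi$ of the complement of the interior of $e$. A \emph{partial profile} is a function on $T(\xi,e)$ satisfying the conditions of Definition \ref{dfn profile}, except that (P3) is not required at $\xi$. Its \emph{height} is $\tau(\xi)$, and its \emph{weight} is the integer
\[
w = \tfrac12 \sum_\nu (1 - \partial_\nu \tau),
\]
where $\nu$ runs over the directions of $T(\xi,e)$ at $\xi$. If $\tau$ is continued along $e$ with initial slope $s$, then (P3) at $\xi$ reads
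\begin{equation} \label{eq slope weight}
s \leq 2w - 1 .
\end{equation}

The lists of Definition \ref{dfn list} record which heights and weights are possible together. For a list $L$, let $n_L(h)$ be the number of entries of $L$ which are $\leq h$.

\begin{prop} \label{prop lists}
Write $L = L(\xi,e) = (m_1, \dots, m_W)$.
\begin{enumerate}[(a)]
\item We have $m_1 = \dist(\xi, O \cap T(\xi,e))$, and $2W$ is at most the number of legs of $T(\xi,e)$.
\item A partial profile of height $h$ and weight $w$ satisfies $h \leq m_W$ and $w \leq n_L(h)$.
\item Let $h$ be rational, with $h = 0$ if $\xi \in O$ and $0 < h \leq m_W$ otherwise. Then there is a partial profile of height $h$ and weight $n_L(h)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction along the recursion defining $L$. Part (a) is immediate, because the smallest entry is never deleted.

Suppose that $\xi$ lies on $2m > 0$ odd edges. A partial profile has height $0$, and its slopes along the even edges at $\xi$ are $\geq 1$. So its weight is at most $m$, with equality for $\tau_0$. This proves (b) and (c) in this case.

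Now suppose that $\xi \notin O$. With the notation of Definition \ref{dfn list}, write $L_i = L(\xi_i,e_i) = (m_{i,1}, \dots, m_{i,W_i})$. The entries of $L_i'$ are then $m'_{i,j} = m_{i,j} + (2j-1)\ell_i$. We have $m_W = \min_i m'_{i,W_i}$, and
\begin{equation} \label{eq additive}
n_L(h) = \sum_i n_{L_i'}(h) \qquad \text{for } h \leq m_W .
\end{equation}

To prove (b), let the restriction of $\tau$ to $T(\xi_i,e_i)$ have height $h_i$ and weight $w_i$. Traverse $e_i$ from $\xi_i$ to $\xi$, and write the last slope as $2u_i - 1$, so that $w = \sum_i u_i$. By concavity and (\ref{eq slope weight}), all slopes on $e_i$ lie between $2u_i - 1$ and $2w_i - 1$. By induction, $w_i \leq W_i$ and $h_i \leq m_{i,W_i}$. Therefore
\[
h \leq m_{i,W_i} + (2W_i - 1)\ell_i = m'_{i,W_i}
\]
for every $i$, which gives $h \leq m_W$. If $u_i \geq 1$, then $u_i \leq w_i \leq n_{L_i}(h_i)$, so $h_i \geq m_{i,u_i}$ and
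\[
h \geq m_{i,u_i} + (2u_i - 1)\ell_i = m'_{i,u_i} .
\]
Thus $u_i \leq n_{L_i'}(h)$, and this is also true when $u_i \leq 0$. Summing and using (\ref{eq additive}) gives (b).

To prove (c), we construct $\tau$ on each $T(\xi_i,e_i) \cup e_i$, with value $h$ at $\xi$ and with $u_i \geq j$, where $j = n_{L_i'}(h)$. By (\ref{eq additive}) and (b), the resulting partial profile has weight $n_L(h)$. There are three cases.

If $j \geq 1$ and $h \leq m_{i,W_i} + (2j-1)\ell_i$, put $h_i = h - (2j-1)\ell_i$. Then $m_{i,j} \leq h_i \leq m_{i,W_i}$, so by induction there is a partial profile of height $h_i$ and weight $\geq j$. Continue it along $e_i$ with constant slope $2j-1$.

If $j \geq 1$ and $h > m_{i,W_i} + (2j-1)\ell_i$, start with a partial profile of height $m_{i,W_i}$ and weight $W_i$. Continue it first with slope $2W_i - 1$ and then with slope $2j-1$. Since $h \leq m'_{i,W_i}$, the break point can be placed so that the value at $\xi$ is $h$.

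If $j = 0$, take
\[
\tau = \min\big\{\dist(\cdot, O \cap T(\xi_i,e_i)),\ h + \dist(\cdot,\xi)\big\} .
\]
By (a), the first function has value $m'_{i,1} > h$ at $\xi$. So $\tau(\xi) = h$ and $u_i = 0$. Since $h > 0$, the function $\tau$ agrees with $\tau_0$ near $O$. At any other point except $\xi$, its slopes are $\pm 1$ and one of them is $-1$. So the required conditions hold.
\end{proof}

\begin{cor} \label{cor slopes}
All slopes of a profile have absolute value at most $2g-1$.
\end{cor}

\begin{proof}
Each side of an even edge has at most $2g$ legs, so $W \leq g$. Apply (\ref{eq slope weight}) at both ends of the edge and use concavity.
\end{proof}

\subsection{The exact range}

The following statement implies Theorem \ref{thm main}(a).

\begin{thm} \label{thm rectangle}
Let $\fs$ be an even cluster. The pairs $(\beta_+,\beta_-)$ of the curves with cluster data $\Sigma$ are exactly the pairs of rational numbers satisfying
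\[
\frac{(2 - m^\pm_{W_\pm})_+}{2W_\pm - 1} \leq \beta_\pm \leq (2 - m_1^\pm)_+ .
\]
\end{thm}

\begin{proof}
The two lists do not depend on the length $\ell$ of $e_\fs$. By Proposition \ref{prop FY}(b), neither does the set of pairs $(\beta_+,\beta_-)$. We may therefore assume that $\ell$ exceeds $4$ and all entries of both lists. Then, by Proposition \ref{prop FY}(a), a profile $\tau$ of the curve reaches $2$ on $e_\fs$, and $\beta_\pm$ is the distance from the corresponding endpoint to the nearest point of $e_\fs$ where $\tau \geq 2$. We treat one endpoint at a time and drop the signs.

Let $h$ and $w$ be the height and weight of $\tau$ at this endpoint. If $h \geq 2$, then $\beta = 0$ and $m_W \geq 2$, so the inequalities hold. If $h < 2$, then $\tau$ rises from $h$ to $2$ over a distance $\beta$, with slopes between $1$ and $2w-1$. Thus $w \geq 1$, and Proposition \ref{prop lists}(b) gives $m_1 \leq h \leq m_W$ and $w \leq W$. Hence
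\[
\frac{2 - m_W}{2W-1} \leq \frac{2-h}{2w-1} \leq \beta \leq 2 - h \leq 2 - m_1 .
\]

Conversely, let $\beta$ be a rational number in the stated range. We choose $h \in [m_1, m_W]$ and a concave function $\psi$ on $[0,\infty)$ with positive odd slopes, such that $\psi(0) = h$, the initial slope is at most $2n_L(h) - 1$, and $\{\psi \geq 2\} = [\beta,\infty)$. This is done as follows.
\begin{itemize}
\item If $m_1 \geq 2$, then $\beta = 0$; take $h = m_1$ and slope $1$.
\item If $m_1 < 2$ and $\beta \geq 2 - m_W$, take $h = 2 - \beta$ and slope $1$.
\item Otherwise $\beta < 2 - m_W \leq (2W-1)\beta$. Take $h = m_W$, and slope $2W-1$ followed by slope $1$, with the break point chosen so that $\psi(\beta) = 2$.
\end{itemize}
Do this for both signs. On the two sides of $e_\fs$, take partial profiles of heights $h_\pm$ from Proposition \ref{prop lists}(c). At distance $r$ from $\xi_\fs$ on $e_\fs$, put $\tau = \min\{\psi_+(r), \psi_-(\ell - r)\}$. As $\ell > h_\pm$, this function agrees with $\psi_\pm$ near the respective endpoints. So $\tau$ is a profile by (\ref{eq slope weight}). The curve provided by Theorem \ref{thm profiles} has the prescribed $\beta_+$ and $\beta_-$.
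\end{proof}

\begin{cor} \label{cor odd ends}
\begin{enumerate}[(a)]
\item The cluster data determine $B_{f,\fs}$ if and only if, for each sign, we have $W_\pm = 1$ or $m_1^\pm \geq 2$.
\item Suppose that $\fs$ and $\fs'$ each have an odd child, and let $n_+$ and $n_-$ be the numbers of odd edges at $\xi_\fs$ and $\xi_{\fs'}$. Then $B_{f,\fs}$ ranges over all rational numbers in
\[
\Big[\frac{2}{n_+ - 1} + \frac{2}{n_- - 1},\ 4\Big].
\]
Equality in (\ref{eq FY bound}) occurs for some curve if and only if $\fs$ and $\RR$ are the only non-singleton clusters.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. In (b), the lists consist of $n_\pm/2$ zeros. We have $n_+ \leq |\fs|$ and $n_- \leq 2g+2-|\fs|$, with equality in both exactly when all edges at $\xi_\fs$ and $\xi_{\fs'}$ other than $e_\fs$ are legs.
\end{proof}

\section{The range of the toric rank} \label{sec ranks}

From now on we refer to $c_\leq(\tau) - 1$ as the toric rank of the profile $\tau$.

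\subsection{The least and the greatest toric rank}

\begin{proof}[Proof of Theorem \ref{thm main}(c)]
By Lemma \ref{lemma descent}, the least toric rank is that of $\tau_0$. The set $\{\tau_0 \leq 2\}$ is the closed neighborhood of radius $2$ of $O$, and its components correspond to the families.

A profile $\tau$ has larger toric rank exactly when it induces a strictly finer partition of $O$. This happens if and only if some path of length $\leq 4$ between two points of $O$ meets $\{\tau > 2\}$. By Proposition \ref{prop ranks}, this means that such a path traverses the edge of a viable cluster. By Proposition \ref{prop lists}(a), the shortest path between points of $O$ which traverses $e_\fs$ has length $m_1^+ + \delta(\fs) + m_1^-$. So $\TT(\Sigma)$ has more than one element if and only if some $\fs$ with $\delta(\fs) \leq 4 - m_1^+ - m_1^-$ is viable for some curve. By Theorem \ref{thm main}(a), $\fs$ is viable for some curve if and only if $\delta(\fs) > \Bmin_\fs$.
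\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(d)]
A \emph{labeling} assigns to each vertex $\xi$ a number $h_\xi \in \frac1N \zz \cap [0, 2g\Lambda]$, which is $0$ if $\xi \in O$. It also assigns to each edge $e$ at $\xi$ an integer $s_{\xi,e}$, which is $0$ if $e$ is odd, and is odd of absolute value less than $2g$ if $e$ is even. We require that
\[
\sum_e (1 - s_{\xi,e}) \geq 2 \qquad \text{and} \qquad h_{\xi'} \leq h_\xi + s_{\xi,e}\,\ell
\]
for every vertex $\xi$ and every even edge $e$ of length $\ell$ from $\xi$ to $\xi'$. On such an edge, at distance $r$ from $\xi$, put
\[
\tilde\tau = \min\{h_\xi + s_{\xi,e}\, r,\ h_{\xi'} + s_{\xi',e}(\ell - r)\},
\]
and put $\tilde\tau = 0$ on $O$. This function is concave on edges, has value $h_\xi$ at $\xi$, and leaves $\xi$ along $e$ with slope at most $s_{\xi,e}$. So it is a profile.

We claim that every profile $\tau$ is bounded above by some $\tilde\tau$. Let $s_{\xi,e}$ be the outgoing slopes of $\tau$. Define $h_\xi$ as the minimum, over all paths along even edges from a vertex of $O$ to $\xi$, of the sum of the terms $s_{\eta,e}\,\ell$, where each edge $e$ of the path has length $\ell$ and is entered at $\eta$. Concavity gives $h_\xi \geq \tau(\xi)$, and the empty path gives $h_\xi = 0$ for $\xi \in O$. Concavity also gives $s_{\xi,e} + s_{\xi',e} \geq 0$, so backtracking cannot lower these sums. Hence $h_{\xi'} \leq h_\xi + s_{\xi,e}\,\ell$. By Corollary \ref{cor slopes} we have a labeling, and $\tilde\tau \geq \tau$ by concavity.

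By Lemma \ref{lemma descent}, it therefore suffices to maximize (\ref{eq count}) over the labelings. Each term of (\ref{eq count}) depends only on the labels of one edge and its endpoints, or of one vertex, and each label has polynomially many values. Root the tree and work towards the root. For each edge and each choice of its labels, record the best total on the part of the tree beyond it. At a vertex, include the edges one at a time, keeping track of $h_\xi$ and of the partial sum of the integers $1 - s_{\xi,e}$. This takes polynomial time.
\end{proof}

\subsection{Every finite set occurs}

By a \emph{twig} of length $\ell$ we mean an edge of length $\ell$ whose far endpoint carries two legs and no other edges. A twig is even. By (P3), every profile leaves the far endpoint of a twig with slope $1$. We use two consequences of concavity for a twig attached at a point $\eta$.
\begin{enumerate}[(T1)]
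\item If $\tau$ enters the twig from $\eta$ with negative slope, then $\tau(\eta) \geq \ell$.
\item If $\ell + \tau(\eta) > 4$, then the twig meets $\{\tau > 2\}$.
\end{enumerate}
Indeed, if $\tau \leq 2$ on the twig, then it increases over a length of at most $2 - \tau(\eta)$ and decreases over a length of at most $2$.

\begin{proof}[Proof of Theorem \ref{thm complexity}(a)]
Let the given set be $\{a_0 < a_1 < \dots < a_n\}$. Take a vertex $\xi_0$ with four legs and $a_0$ twigs of length $5$. For $1 \leq i \leq n$, join $\xi_0$ to a point $\eta_i$ by a segment $e_i$ of length $1$, and attach $a_i - a_0$ twigs of length $3$ at $\eta_i$. The set $O$ consists of the four legs at $\xi_0$ and the pairs of legs at the ends of the twigs.

Let $\tau$ be a profile. By (T2), every twig of length $5$ meets $\{\tau > 2\}$. By (P3) at $\xi_0$, all slopes along even edges at $\xi_0$ equal $1$, except that one of them may equal $3$.

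Suppose that $\tau$ enters $e_i$ with slope $1$. By concavity and $\tau \geq \tau_0$, it has slope $1$ on all of $e_i$, so $\tau(\eta_i) = 1$. By (T1) and (P3), it enters each twig at $\eta_i$ with slope $1$. On these twigs we then have $\tau \leq \min\{1+r, 3-r\} \leq 2$.

Suppose instead that $\tau$ enters $e_i$ with slope $3$. If its slopes on $e_i$ remain positive, then $\tau(\eta_i) > 1$. If not, then (P3) at $\eta_i$ forces a negative slope into a twig, and $\tau(\eta_i) \geq 3$ by (T1). In either case every twig at $\eta_i$ meets $\{\tau > 2\}$, by (T2).

Counting the classes of the induced partition of $O$, we find that the toric rank is $a_i$ if $\tau$ enters some $e_i$ with slope $3$, and $a_0$ otherwise. The value $a_0$ is attained by $\tau_0$. To attain $a_i$, modify $\tau_0$ so that it has slope $3$ on $e_i$ and slope $-1$ on the twigs at $\eta_i$.
\end{proof}

\subsection{NP-completeness}

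\begin{proof}[Proof of Theorem \ref{thm complexity}(b)]
By Corollary \ref{cor slopes}, a profile has at most $2g$ linear pieces on each edge. As a certificate, list the successive slopes on each even edge, and state for each vertex and break point whether $\tau > 2$ there. These data determine (\ref{eq count}), and (P2) and (P3) can be checked from them. The existence of a profile with these data is then a system of rational linear equations and strict or weak inequalities in the lengths of the pieces and the values at their ends. Its solvability can be decided in polynomial time by linear programming. So both problems lie in NP.

For hardness we use the following problem: given positive integers $p_1, \dots, p_n \leq S$ and $r \geq 1$, decide whether $\sum_{i \in I} p_i = S$ for some set $I$ of exactly $r$ indices. The NP-complete problem \textsc{Subset Sum} \cite{GJ} reduces to it. Indeed, given $r$ positive integers not exceeding a target $S_0$, add $1$ to each, append $r$ copies of $1$, and take $S = S_0 + r$.

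Put $g = n + r$ and $\lambda = 1/(2g)$. Take a segment $[0,\lambda]$, and attach $2r$ legs at $0$ and two legs at $\lambda$. For each $i$, attach a twig of length $3$ at the point $x_i = \lambda p_i/(2S)$; these points need not be distinct. The tree has $2g+2$ legs, and all edges of the segment are even. We claim that every profile has toric rank at most $r$, and that toric rank $r$ occurs if and only if a set $I$ as above exists.

Let $\tau$ be a profile. By Corollary \ref{cor slopes}, we have $\tau < 1$ on the segment. By (T1), the slope $s_i$ with which $\tau$ enters the $i$th twig is positive. If $s_i = 1$, then $\tau < 2$ on that twig. So by (\ref{eq count}) the toric rank is at most the cardinality of $I = \{i : s_i \geq 3\}$.

Now traverse the segment from $0$ to $\lambda$ and apply (P3). The first slope is at most $2r-1$, and the last is $-1$. The slope never increases, and the $i$th twig forces an additional drop of at least $s_i - 1$ at $x_i$. Hence $\sum_i (s_i - 1) \leq 2r$, and $|I| \leq r$. If $|I| = r$, then all of these inequalities are equalities, so
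\begin{equation} \label{eq spine}
\tau(x) = -x + 2\sum_{i \in I} \min\{x, x_i\} \qquad (0 \leq x \leq \lambda).
\end{equation}
The condition $\tau(\lambda) = 0$ says that $\sum_{i \in I} p_i = S$.

Conversely, suppose that $|I| = r$ and $\sum_{i \in I} p_i = S$. Define $\tau$ on the segment by (\ref{eq spine}); it is concave and vanishes at both ends. At distance $u$ along the $i$th twig, put $\tau = \min\{\tau(x_i) + s_i u,\ 3 - u\}$, where $s_i = 3$ for $i \in I$ and $s_i = 1$ otherwise. This defines a profile. Its maximum on the $i$th twig is $(9 + \tau(x_i))/4 > 2$ for $i \in I$, and is less than $2$ otherwise. So its toric rank is $r$. This proves the claim, and with it the hardness of both problems.
\end{proof}

\section{Examples and special cases} \label{sec examples}

\begin{ex}
Suppose that $\fs$ has two children: a cluster of four equidistant roots, of relative depth $u < 2/3$, and a cluster of two roots, of relative depth $w$. The lists to be merged at $\xi_\fs$ are $(u,3u)$ and $(w)$. Theorem \ref{thm rectangle} gives the following ranges.
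\[
\begin{array}{c|c|c}
 & L(\xi_\fs, e_\fs) & \text{range of } \beta_+ \\ \hline
w < u & (w) & \{2-w\} \\
u \leq w < 3u & (u,w) & [(2-w)/3,\ 2-u] \\
w = 3u & (u,3u,3u) & [(2-3u)/5,\ 2-u] \\
w > 3u & (u,3u) & [(2-3u)/3,\ 2-u]
\end{array}
\]
Thus $\Bmin_\fs$ is not a continuous function of the depths. The lower bound (\ref{eq FY bound}) does not apply here, since $\fs$ has no odd child.
\end{ex}

\begin{ex}
Let $g = 2$, so that every even edge is a twig. The list at the far end of a twig is $(0)$, and the list at its base is $(a)$ or $(a,a)$ for some $a \geq 0$. In the first case the condition of Theorem \ref{thm main}(c) always holds. The second case arises when the base carries four legs (and $a = 0$), or two further twigs of the same length $a > 0$. So the cluster data fail to determine the toric rank exactly when $T$ has one of these two shapes and the length $\delta$ of the remaining twig satisfies
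\[
0 \leq a < 2, \qquad \frac{8-a}{3} < \delta \leq 4 - a .
\]
This may be compared with the genus $2$ classification in \cite{GP}. For $a = 0$, the threshold ranges over $[8/3, 4]$; the values $3$ and $8/3$ appear in the examples of \cite[\S8]{FY}.
\end{ex}

\begin{ex}
Let $g = 3$. Suppose that $\RR$ has three singleton children and one further child $\fs$ of relative depth $1$, and that $\fs$ has two children, each of cardinality $2$ and relative depth $3$. This is the tree in the proof of Theorem \ref{thm complexity}(a) for the set $\{0,2\}$. Curves with these cluster data have toric rank $0$ or $2$, and both values occur, but none has toric rank $1$.
\end{ex}

\end{document}
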